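# A direct proof of intrinsic flat stability for asymptotically hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrera Pacheco, Graf and Perales proved that the positive mass theorem is stable in the intrinsic flat sense for a class of asymptotically hyperbolic graphs. We give a short proof of their theorem and of its pointed version. It uses only the mass formula for graphs and elementary properties of currents, with no compactness theorem and no capping of the horizon. It also gives the rate $m^{1/(2n+2)}$ in the mass $m$.

## 1. Introduction

### Setting

Let $n\ge3$ and let $(\mathbb H,b)$ be hyperbolic $n$-space, with distance $d$ and origin $o$. Put $r=d(o,\cdot)$ and $V=\cosh r$, so that $\mathbb H^{n+1}=(\mathbb H\times\mathbb R,\ b+V^2ds^2)$. Balls $B(p,R)\subset\mathbb H$ are closed. We write $|\cdot|$ for volume or area. Unless marked otherwise, measures, gradients and mean curvatures refer to $b$.

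Let $U\subset \mathbb H$ be a bounded open set, possibly empty, with smooth boundary and connected complement. Let $f:\mathbb H\to\mathbb R$ be continuous, locally constant on $\overline U$ and smooth elsewhere. Let $M\subset\mathbb H^{n+1}$ be the graph of $f$ over $\mathbb H\setminus U$. We identify $M$ with $\mathbb H\setminus U$ by projection and orient it accordingly. Its metric is
$$g=b+e,\qquad e=V^2\,df\otimes df .$$
Put $w=V|\nabla f|$ outside $\overline U$, and $w=0$ in $U$. We call $M$ *admissible* if the following hold.

* **(a)** $M$ is a smooth hypersurface, possibly with boundary, and $\mathrm{Scal}_g\ge-n(n-1)$. It is asymptotically hyperbolic in the sense of [DGS]: $w\to0$ at infinity, and $V\big(|e|^2+|\nabla e|^2+|\mathrm{Scal}_g+n(n-1)|\big)$ is integrable near infinity.
* **(b)** $\partial U$ has mean curvature $H\ge0$, and $|\nabla f|\to\infty$ at $\partial U$ from outside.
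* **(c)** For almost every $h$, the level set $\Sigma_h=f^{-1}(h)$ is either empty, or compact and outer-minimizing. The latter means that no bounded set containing the region enclosed by $\Sigma_h$ has perimeter less than $|\Sigma_h|$.

With $\omega_{n-1}$ the area of the unit sphere, the mass is
$$m=\frac1{2(n-1)\omega_{n-1}}\lim_{t\to\infty}\int_{\partial B(o,t)}\big(V\operatorname{div}e-V\,d\operatorname{tr}e+(\operatorname{tr}e)\,dV-e(\nabla V,\cdot)\big)(\partial_r).$$

Write $\Omega(\rho)=B(o,\rho)\setminus U\subset M$. Let $d_M$ and $d_{\Omega(\rho)}$ be the $g$-length metrics of $M$ and $\Omega(\rho)$. For constants $\rho_0,\gamma,D>0$, consider the uniformity condition:

* **(d)** $U\subset B(o,\rho_0/2)$, and $w\le\gamma$ where $r\ge\rho_0/2$. Every point of $\Omega(\rho_0)$ lies within $d_M$-distance $D$ of $\partial B(o,\rho_0)$.

Every member of the class $\mathcal G_n(\rho_0,\gamma,D)$ of [CGP] is admissible and satisfies (d). Indeed, in that class $\partial U$ and almost all nonempty level sets are smooth star-shaped spheres. So these level sets are compact, and $f$ extends to $U$ by its constant boundary value. We make no other use of star-shapedness. We also do not use the remaining conditions of [CGP]: balancedness, the upward mean curvature vector, and the bound on tangential derivatives near $\partial U$.

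### The result

Let $d_{\mathcal F}$ be the intrinsic flat distance [SW]. Suppose $Y\subset M$ is compact, $[\![Y]\!]$ is an integral current, and $d'$ is the restriction to $Y$ of one of the length metrics above. With $B=B(o,R)$, put
$$\mathcal D_R(Y,d')=d_{\mathcal F}\big((Y,d',[\![Y]\!]),\,(B,d,[\![B]\!])\big)+\big|\,|Y|_g-|B|\,\big| .$$

**Theorem.** *Given $n,\rho_0,\gamma,D$ and $R>0$, there are $C,m_0>0$ such that the following hold for every admissible $M$ satisfying (d) with $m\le m_0$.*

1. *If $R>\rho_0$, then*
$$\mathcal D_R\big(\Omega(R),d_{\Omega(R)}\big)\le C\,m^{1/(2n+2)}.$$
*The same bound holds with $d_M$ in place of $d_{\Omega(R)}$.*

2. *Let $p\in\partial B(o,\rho_0)$ and $Y=\{d_M(p,\cdot)\le R\}$. If $[\![Y]\!]$ is an integral current, which is so for almost every $R$, then*
$$\mathcal D_R(Y,d_M)\le C\,m^{1/(2n+2)}.$$
*The volume estimate also holds for the open ball $\{d_M(p,\cdot)<R\}$.*

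For a sequence with $m_j\to0$, part 1 gives [CGP, Theorem 1.3]. Part 2 gives [CGP, Theorem 1.4], after discarding one null set of radii for each $j$.

### Previous work

Huang and Lee [HL] proved stability of asymptotically flat graphs in the ambient flat distance. Cabrera Pacheco [C] proved the hyperbolic analogue. Intrinsic flat stability of Euclidean graphs is due to Huang, Lee and Sormani [HLS], and the proof was completed in two ways.

* Huang, Lee and Perales [HLP] cap off the horizon and apply the "volume above, distance below" theorem of Allen, Perales and Sormani [APS], in the version with boundary [AP]. Allen and Bryden [AB2] later removed the convexity hypothesis from [AP]. Their theorem still concerns metrics on one fixed manifold, so it does not remove the need for the cap.
* Del Nin and Perales [DP] identify a subsequential limit by a Lipschitz–volume rigidity theorem for integral current spaces; see also [BCS]. Züst [Z] extended such rigidity to curved targets. This route rests on compactness and on the structure theory of metric currents.

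The only proof of the hyperbolic theorem that I know is that of [CGP], which follows the first route. It combines the height estimate of [C], the theorem of [AP], and an appendix constructing the cap and an almost expanding $C^1$ diffeomorphism. For the pointed version it also uses Wenger's compactness theorem, Gromov–Hausdorff convergence of annuli, and the theory of intrinsic flat convergence of points. It gives no rate.

The recent stability theorem of Wang and Zhang [WZ], which extends that of Dong and Song, needs no graph hypothesis. It concerns asymptotically flat manifolds and a different notion of convergence.

### What is new

The proof below uses none of those theorems. It consists of three lemmas, each proved in full.

1. Small mass makes $\int w+|\partial U|$ small on every ball.
2. Consequently most pairs of points are joined by two hyperbolic segments that miss the horizon and have almost optimal $g$-length.
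3. A truncation formula then gives an explicit filling.

The horizon is treated only as an obstacle that casts a small shadow, so the topology of $M$ plays no role. The lemmas apply to balls with any centre, so the pointed theorem takes only a few more lines. The rate and the weaker hypotheses are by-products. I do not claim that the exponent is sharp.

Several ingredients have precedents. The differential inequality in Lemma 1 is essentially that of [HL, C], here obtained from Hölder's inequality and integrated without rescaling. Estimating $d_{\mathcal F}$ from a large set on which distances almost agree is the strategy of [APS]. Averaging over segments is familiar from the Cheeger–Colding segment inequality, and potentials are used to bound distances in [AB1].

## 2. Tools

Besides standard calculus (Sard's theorem, the area and coarea formulas, the first variation of area), we quote two things.

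**The mass formula** [DGS, Lemma 3.2]. This is the divergence theorem applied to the hyperbolic version of Lam's identity for the scalar curvature of a graph. Put $\mu=2\omega_{n-1}m$. Let $E\supset U$ be a bounded open set, possibly empty, with smooth boundary on which $f$ is locally constant and $df\ne0$. Then
$$(n-1)\mu=\int_{\mathbb H\setminus E}V\big(\mathrm{Scal}_g+n(n-1)\big)+\int_{\partial E}VH\,\frac{w^2}{1+w^2}, \tag{1}$$
where $H$ is the mean curvature of $\partial E$, positive for balls.

On components of $\partial E$ that lie in $\partial U$, the fraction is read as $1$. To justify this, note that $f$ is smooth on $M$ and $|df|_g^2=V^{-2}w^2/(1+w^2)\to V^{-2}$ at $\partial M$. So such a component is a smooth limit of components of nearby level sets, and we may pass to the limit in (1).

**Basic facts on currents** [AK, SW].

* A compact oriented Riemannian manifold with corners defines an integral current. Its mass measure is the volume, and its boundary is given by Stokes' theorem.
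* Almost every sublevel set of a Lipschitz function on such a manifold defines an integral current.
* Push-forward by a $\lambda$-Lipschitz map commutes with $\partial$, preserves integrality, and multiplies the mass $\mathbf M$ of a $k$-current by at most $\lambda^k$. Lipschitz maps that agree on a Borel set $K$ give the same push-forward of $[\![K]\!]$.
* By definition, $d_{\mathcal F}\big((X_1,d_1,T_1),(X_2,d_2,T_2)\big)\le\mathbf M(T)+\mathbf M(Q)$ whenever $\varphi_\#T_1-\psi_\#T_2=T+\partial Q$. Here $\varphi,\psi$ are distance-preserving maps into one complete metric space, and $T,Q$ are integral currents in it.

We also use the following immediate comparison. Outside $\overline U$, the $g$-elements of length, area and volume lie between $1$ and $1+w$ times those of $b$. On $\partial U$ the two induced metrics agree.

## 3. Small mass gives a small gradient

**Lemma 1.** *If $M$ is admissible, then $|U|\le|\partial U|\le\mu$, and for every ball $B\subset \mathbb H$,*
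$$\int_B|\nabla f|\le\mu\,\operatorname{osc}_Bf+4\sqrt{\mu\,|\partial B|}.$$

*Proof.* We have $\nabla^2V=Vb$ and $|\nabla V|\le V$. On a closed hypersurface $\Sigma$ with outer normal $\nu$ and $H\ge0$, integrate the identity $\Delta_\Sigma V=(n-1)V-H\,\partial_\nu V$. This gives the classical Minkowski-type inequality
$$(n-1)|\Sigma|\le(n-1)\int_\Sigma V\le\int_\Sigma VH. \tag{2}$$
Together with (1) for $E=U$, it yields $|\partial U|\le\mu$, as in [DGS]. The field $\nabla V/V$ has length at most $1$ and divergence at least $n-1$, so $|U|\le|\partial U|$.

Call $h$ *good* if it is a regular value not in the finite set $f(\overline U)$, and $\Sigma_h$ is nonempty, compact and outer-minimizing. Almost every value of $f$ is good. For good $h$, the function $f-h$ has one sign near infinity. So exactly one of $\{f<h\}$ and $\{f>h\}$ is bounded; call it $E_h$. Put $A(h)=|\Sigma_h|$.

Outward variations of $E_h$ show that $H\ge0$ on $\Sigma_h$. Comparing $E_h$ with $E_h\cup B$ gives $|\Sigma_h|\le|\Sigma_h\setminus B|+|\partial B|$, that is,
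$$|\Sigma_h\cap B|\le|\partial B|. \tag{3}$$
Applying (1) to $E_h\cup U$ and dropping nonnegative terms gives
$$\int_{\Sigma_h}VH\,\frac{w^2}{1+w^2}\le(n-1)\mu. \tag{4}$$

Let $J$ be the interior of the interval of those $h$ for which $\{f<h\}$ is nonempty and bounded. On the good values in $J$, the sets $E_h$ increase, so $A$ is nondecreasing by (c). Since $f$ is proper over $J$, the first variation formula gives, at these values,
$$A'(h)=\int_{\Sigma_h}\frac{H}{|\nabla f|}=\int_{\Sigma_h}\frac{VH}{w}.$$
Because $(1+w^2)^{-1}\le(1+w^2)^{-1/3}$, we have
$$1\le\frac{w^2}{1+w^2}+\Big(\frac{w^2}{1+w^2}\Big)^{1/3}\Big(\frac1w\Big)^{2/3}.$$
Multiply by $VH$ and integrate over $\Sigma_h$. By (2), (4) and Hölder's inequality,
$$(n-1)A\le(n-1)\mu+\big((n-1)\mu\big)^{1/3}(A')^{2/3}.$$
Where $A>\mu$, this says that the nondecreasing function $u=-\sqrt{\mu/(A-\mu)}$ satisfies $u'\ge(n-1)/2\ge1$.

Let $a>0$, and let $h_1<h_2$ be good values in $J$ with $A(h_1)>\mu+a$. A nondecreasing function grows by at least the integral of its derivative, so
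$$h_2-h_1\le u(h_2)-u(h_1)\le\sqrt{\mu/a}.$$
The same argument for $-f$ handles the levels with $E_h=\{f>h\}$. Hence the set of good $h$ with $A(h)>\mu+a$ has measure at most $2\sqrt{\mu/a}$. The coarea formula and (3) now give
$$\int_B|\nabla f|=\int_{\min_Bf}^{\max_Bf}|\Sigma_h\cap B|\,dh\le\mu\operatorname{osc}_Bf+\int_0^{|\partial B|}2\sqrt{\mu/a}\;da ,$$
which is the claim. ∎

## 4. Most distances are almost hyperbolic

In this section and the next, fix a ball $B=B(p,R)$ and put $X=B\setminus U\subset M$. Let $W=M$. If $p=o$ and $\overline U$ lies in the interior of $B$, we also allow $W=X=\Omega(R)$. In both cases $W$ is a connected Riemannian manifold, possibly with boundary, and its length metric satisfies $d_W\ge d$.

We assume that
$$\int_Xw+|\partial U|\le\delta^{n+1}, \tag{5}$$
where $0<\delta<\min(1,R)$ is sufficiently small in terms of $n$ and $R$. In these two sections, constants $c,C>0$ depend only on $n$ and $R$. Note that $|U|\le|\partial U|\le\delta^{n+1}$.

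**Lemma 2.** *Assume (5).*

1. *There is a Borel set $G\subset X$ with $|B\setminus G|\le C\delta$ such that $d_W(x,y)\le d(x,y)+4\delta$ for all $x,y\in G$.*
2. *There is a point $q\in B(p,\delta)\setminus\overline U$ such that every $z\in B$ outside a set of volume at most $C\delta$ lies in $X$ and satisfies $d_W(q,z)\le d(q,z)+\delta$.*

*Proof.* For $x\in B$, define the potential
$$P(x)=\int_X\frac{w(z)}{d(x,z)^{n-1}}\,d\mathrm{vol}(z)+\int_{B\cap\partial U}\frac{d\mathrm{area}(z)}{d(x,z)^{n-1}}.$$
In polar coordinates $(\tau,\theta)$ about a point of $B$, the volume density $\sinh^{n-1}\tau$ lies between $\tau^{n-1}$ and $C\tau^{n-1}$ on $B$. Also, a geodesic meets any ball $B'$ of radius $t$ in length at most $2t$. Thus $\int_{B\cap B'}d(\cdot,z)^{1-n}\le Ct$ for $z\in B$. By Fubini's theorem and (5),
$$\int_{B\cap B'}P\le Ct\,\delta^{n+1}. \tag{6}$$

For $x\in B\setminus\overline U$, follow each geodesic ray from $x$ until it leaves the convex set $B$. Call the resulting segment *bad* if it meets $\partial U$, or if the integral of $w$ along it exceeds $\delta$. Let the *shadow* $S_x\subset B$ be the union of the bad segments. If $z\in B\setminus S_x$, then the segment from $x$ to $z$ lies in $X$, and
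$$d_W(x,z)\le d(x,z)+\delta. \tag{7}$$

Radial projection from $\partial U$ to the unit sphere at $x$ has Jacobian at most $d(x,\cdot)^{1-n}$. So the directions of segments meeting $\partial U$ have measure at most the second term of $P(x)$. By polar coordinates and Markov's inequality, the other bad directions have measure at most $\delta^{-1}$ times the first term. In total the bad directions have measure at most $P(x)/\delta$. Therefore, for every ball $B'$ of radius $t$,
$$|S_x\cap B'|\le Ct\,P(x)/\delta. \tag{8}$$

*Part 1.* Let $G=\{x\in B\setminus\overline U:P(x)\le c\,\delta^n\}$. Given $x,y\in G$, take $B'=B(x,\delta)$. By (8), the shadows $S_x$ and $S_y$ cover volume at most $2Cc\,\delta^n$ in $B'$. But $B\cap B'$ contains a ball of radius $\delta/2$. So, once $c$ is fixed small enough, some $z\in B\cap B'$ lies in neither shadow. By (7),
$$d_W(x,y)\le d(x,z)+d(z,y)+2\delta\le d(x,y)+4\delta.$$
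By (6) with $B'=B$ and Markov's inequality, $|B\setminus G|\le|U|+C\delta\le C\delta$.

*Part 2.* The set $B(p,\delta)\setminus\overline U$ has volume at least $c\delta^n$, since $|U|\le\delta^{n+1}$. By (6) it contains a point $q$ with $P(q)\le C\delta^2$. Then $|S_q|\le C\delta$ by (8) with $B'=B$, and (7) gives the claim. ∎

## 5. An explicit filling

**Lemma 3.** *Assume (5). If $Y\subset X$ is compact and $[\![Y]\!]$ is an integral current, then*
$$\mathcal D_R(Y,d_W)\le C\big(\delta+|B\setminus Y|\big).$$

*Proof.* Since $B$ is isometric to $B(o,R)$, we may compare $Y$ with $B$. By (5),
$$|E|\le|E|_g\le|E|+\delta^{n+1}\qquad\text{for Borel }E\subset X. \tag{9}$$
This bounds the volume term in $\mathcal D_R$.

*A domain with controlled boundary.* By (5), the coarea formula and Sard's theorem, there is $R'\in(R-\delta,R)$ such that $\partial B(p,R')$ is transverse to $\partial U$ and $\int_{\partial B(p,R')}w\le1$. Then $N=B(p,R')\setminus U$ is a compact submanifold with corners of $W$, and
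$$|B\setminus N|\le C\delta,\qquad|N|_g\le C,\qquad|\partial N|_g\le|\partial U|+|\partial B|+1\le C. \tag{10}$$

*The embeddings.* Let $G$ be the set from Lemma 2. It is nonempty because $\delta$ is small. On the disjoint union $Z$ of $(X,d_W)$ and $(B,d)$, define the distance from $x\in X$ to $y\in B$ to be
$$\inf_{z\in G}\big(d_W(x,z)+2\delta+d(z,y)\big).$$
This is the usual gluing from Gromov–Hausdorff theory. The triangle inequality holds because $|d_W-d|\le4\delta$ on $G\times G$.

Embed the compact space $Z$ in the Banach space $C(Z)$, with the supremum norm, by sending each point to its distance function. We obtain distance-preserving maps
$$\varphi:(X,d_W)\to C(Z),\qquad\psi:(B,d)\to C(Z),$$
with $\|\varphi(x)-\psi(x)\|\le2\delta$ for $x\in G$. Since $d\le d_W$, the map $\psi$ is also $1$-Lipschitz on $(X,d_W)$.

*The homotopy.* For $t\in I=[0,2\delta]$ and $x\in X$, truncate the function $\varphi(x)$ so that it stays within $t$ of the function $\psi(x)$:
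$$F(t,x)=F_t(x)=\max\big\{\psi(x)-t,\ \min\{\varphi(x),\ \psi(x)+t\}\big\}.$$
The maximum and minimum are taken pointwise on $Z$. Then
$$F_0=\psi,\qquad F_{2\delta}=\varphi\ \text{ on }G,\qquad\|F(t,x)-F(t',x')\|\le|t-t'|+d_W(x,x').$$
In particular, $F$ is $\sqrt2$-Lipschitz for the Riemannian product metric. By (10), the integral currents
$$Q=F_\#[\![I\times N]\!],\qquad L=F_\#[\![I\times\partial N]\!]$$
satisfy $\mathbf M(Q)+\mathbf M(L)\le C\delta$. By Stokes' theorem,
$$\partial Q=(F_{2\delta})_\#[\![N]\!]-\psi_\#[\![N]\!]-L.$$
In the term $\psi_\#[\![N]\!]$ we may regard $N$ as a subset of either $M$ or $\mathbb H$. This is because the projection is Lipschitz, and is an orientation-preserving diffeomorphism on the interior.

Put $K=G\cap N\cap Y$. Since $F_{2\delta}=\varphi$ on $K$, the integral current $T=\varphi_\#[\![Y]\!]-\psi_\#[\![B]\!]-\partial Q$ equals
$$\varphi_\#[\![Y\setminus K]\!]-(F_{2\delta})_\#[\![N\setminus K]\!]-\psi_\#[\![B\setminus N]\!]+L.$$
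Hence
$$\mathbf M(T)+\mathbf M(Q)\le2\,|X\setminus K|_g+|B\setminus N|+C\delta\le C\big(\delta+|B\setminus Y|\big),$$
by (9), (10) and Lemma 2. This bounds $d_{\mathcal F}$. ∎

## 6. Proof of the Theorem

Constants may now depend on $n,\rho_0,\gamma,D$ and $R$.

First we bound the oscillation of $f$. Where $r\ge\rho_0$, we have $|\nabla f|\le\gamma/\cosh r$. So $f$ varies by at most $\pi\gamma$ on $\partial B(o,\rho_0)$, and by at most $\pi\gamma/2$ along each outward radial ray from that sphere. Also, $f$ is $1$-Lipschitz for $d_M$, because $g\ge df\otimes df$. The depth bound in (d) therefore gives
$$\operatorname{osc}_{\mathbb H}f\le2D+2\pi\gamma.$$

Let $B=B(p,R)$, with $p=o$ in part 1. On $B$ we have $V\le\cosh(\rho_0+R)$. For $m\le1$, Lemma 1 gives
$$\int_Xw+|\partial U|\le C_1\sqrt m .$$
So (5) holds with
$$\delta=(C_1\sqrt m)^{1/(n+1)},$$
which is as small as required when $m_0$ is small. (If $m=0$, use any small $\delta>0$ and let $\delta\to0$ at the end.)

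*Part 1.* Apply Lemma 3 with $Y=X=\Omega(R)$, and with $W=\Omega(R)$ or $W=M$. Since $|B\setminus Y|=|U|\le\delta$, we get $\mathcal D_R(Y,d_W)\le C\delta$.

*Part 2.* Take $W=M$. Since $d\le d_M$, the ball $Y$ is a compact subset of $X$. Let $q$ be the point from Lemma 2. We may assume $\delta<\rho_0/2$. Then the segment from $p$ to $q$ lies in $\{r>\rho_0/2\}$, so $d_M(p,q)\le(1+\gamma)\delta$. Thus every $z\in B$ outside a set of volume at most $C\delta$ lies in $X$ and satisfies
$$d_M(p,z)\le(1+\gamma)\delta+d(q,z)+\delta\le d(p,z)+(3+\gamma)\delta.$$
The points of $B$ within distance $(3+\gamma)\delta$ of $\partial B$ also have volume at most $C\delta$. Hence the open ball $\{d_M(p,\cdot)<R\}$, and so also $Y$, covers all of $B$ except for volume $C\delta$. Now (9) gives the volume estimate for both balls, and Lemma 3 gives $\mathcal D_R(Y,d_M)\le C\delta$. ∎

**Remark.** In part 1, condition (d) was used only to place $\overline U$ in the interior of $B=B(o,R)$ and to bound $\operatorname{osc}_Bf$. Put $\eta=\sqrt m+m\operatorname{osc}_Bf$. For any admissible graph with $\overline U$ in the interior of $B$, the same proof gives
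$$\mathcal D_R\big(\Omega(R),d_{\Omega(R)}\big)\le C(n,R)\,\eta^{1/(n+1)}\qquad\text{whenever }\eta\le\eta_0(n,R).$$
No pointwise gradient bound is needed for this estimate. Likewise, the convergence in both parts of the Theorem persists if the depth bounds $D_j$ grow, provided $m_jD_j\to0$.
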